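\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\II}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\If}{\mathscr{I}}
\newcommand{\Ak}{\mathfrak{A}}
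\newcommand{\Dk}{\mathfrak{D}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Quantum fields and realizable operations:\\ the converse problem for local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the measurement framework of Fewster and Verch, a quantum field is coupled to a probe in a compact part of spacetime and the probe is then read out. The converse problem asks which instruments, that is, which outcome statistics and state updates, can be produced in this way to arbitrary accuracy. We solve this problem for the linear scalar field.

An instrument can be realized in every neighbourhood of a compact coupling zone if and only if it has a Stinespring dilation in which the incoming and outgoing fields commute at spacelike separation and coincide in the causal complement of the zone. Equivalently, it must satisfy an explicit family of inequalities of Tsirelson type. In the Minkowski vacuum representation this covers all normal instruments with finitely many outcomes. On an arbitrary globally hyperbolic spacetime it covers a class that includes all continuous instruments on the Weyl algebra. In particular, a reversible or quasifree local operation is realizable if and only if it does not permit superluminal signalling.

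The schemes constructed act on the field only through finitely many pointlike two-level Unruh--DeWitt detectors, steered by one fixed auxiliary theory. Their coupled theories are nonperturbative, exactly causal and additive.
\end{abstract}

\section{Introduction}

Fewster and Verch~\cite{FV} describe a measurement on a quantum field by coupling it to a probe theory in a compact set $K$. Each such scheme induces an observable of the field and an instrument that updates its state. They left open the converse problem of finding a scheme with a prescribed effect. At the level of instruments, this is the question of which operations can be performed on a quantum field in a given part of spacetime. The purpose of this paper is to answer it for the linear scalar field.

For observables the answer is known. Every local observable of the scalar field has an asymptotic measurement scheme~\cite{FJR}, and indeed an exact one~\cite{Fewster}. Instruments are more constrained. Sorkin~\cite{Sorkin} showed that a state update with local Kraus operators can transmit signals faster than light, and Jubb~\cite{Jubb} formulated the condition that excludes this. Instruments induced by measurement schemes satisfy that condition~\cite{BFR}; see~\cite{SPCB} for related constraints.

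The work closest to ours is that of Mandrysch, Simmons and Navascu\'es~\cite{MSN}. Extending~\cite{MN}, they realize a wide class of instruments whose nonselective update is a random displacement of the field. They also construct nonsignalling channels that cannot be approximated by measurement schemes, because they would produce correlations stronger than quantum theory allows. As they point out, no characterization of the realizable instruments was available. The analogous question for finitely many subsystems is studied in~\cite{BGNP,ESW,ANW,LB}, and van der Lugt~\cite{vdL} has conjectured that, in that setting, only fine-tuned nonsignalling channels fail to be realizable in spacetime.

Our result can be stated briefly. A coupled theory contains two copies of the field, one incoming and one outgoing. They agree in the causal complement of $K$, and they commute with each other at spacelike separation. Theorem~\ref{thm:main} shows that these two properties are all that is needed. If an instrument can be represented on some Hilbert space by two copies of the field that have them, then it can be realized, to arbitrary accuracy, in every causally convex neighbourhood of $K$. The Hilbert space need have no other spacetime structure, and no evolution through $K$ is assumed.

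Three consequences follow. First, for reversible operations Sorkin's obstruction is the only one, which gives a converse to~\cite{BFR}. Second, any failure of realizability is witnessed by a single inequality involving finitely many Weyl operators and proved by a sum of squares, as Tsirelson's bound is. Third, any scheme with a continuous instrument, whatever its probe and interaction, can be approximated by schemes that act on the field only through two-level Unruh--DeWitt detectors.

The idea of the proof is to keep the abstract Hilbert space inside the probe. One layer of detectors teleports the field into the incoming copy, and a later layer retrieves the outgoing copy. There are two difficulties. The abstract operators must become local observables of a theory with a local dynamical law. For this we construct one additive theory that accommodates every finite pattern of commutation relations allowed by the causal order. In addition, the detectors need time to act, while the field propagates at the speed of light, so none is available. We obtain it by transporting Cauchy data along timelike curves for a short interval, and we control the resulting error uniformly in the number of modes teleported.

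Several ingredients are borrowed. Exchanging a system with a copy on which the operation has already been performed is the device of Arrighi, Nesme and Werner~\cite{ANW}. The teleportation is modelled on~\cite{Vaidman,BK}, and the passage from inequalities to representations is as in~\cite{NPA}. Coupled theories are built from local $S$-matrices by a variant of Bogoliubov's formula, cf.~\cite{BF}. Section~\ref{sec:mink} uses the local exchange of two fields from~\cite{FJR,Fewster}.

We should also say what is not claimed. The system is a free field. Realization is asymptotic, as in~\cite{FJR,MSN}, and we give no estimate of its cost. The auxiliary theory is additive and obeys Einstein causality and the time-slice property, but we do not claim that it has a Lagrangian or the split property.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:general} states the theorem, proves necessity and draws consequences. The probe is constructed in Section~\ref{sec:probe} and used to prove sufficiency in Sections~\ref{sec:applic} and~\ref{sec:mink}. The appendix constructs the coupled theories.

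\section{Preliminaries}\label{sec:prelim}

\paragraph{Background on Lorentzian geometry}
Let $M$ be a connected globally hyperbolic spacetime. A \emph{region} is an open causally convex subset, and $O\Subset N$ means that $\ol O$ is a compact subset of $N$. For compact $K$ we write $J(K)=J^+(K)\cup J^-(K)$, $K^\perp=M\setminus J(K)$ and $M^\pm=M\setminus J^\mp(K)$. We write $Q\ll Q'$ if every point of $Q$ chronologically precedes every point of $Q'$. The chronological relation is open and the causal relation is closed. Every region is globally hyperbolic. It therefore splits orthogonally as $\RR\times\Sigma$, with a time function $T$ whose level sets are smooth spacelike, acausal Cauchy surfaces of the region~\cite{BS}.

\paragraph{Theories and measurement schemes}
A \emph{theory} $\Uc$ assigns unital $*$-algebras $\Uc(N)\subset\Uc(M)$ to regions, subject to isotony, Einstein causality and the time-slice property~\cite{FV}. As in~\cite{MSN}, we do not impose the Haag property on probes or coupled theories; in~\cite{FV} it is used only for the system.

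We call $\Uc$ \emph{additive} if $\Uc(N)$ is generated by the $\Uc(N_\alpha)$ whenever the regions $N_\alpha\subset N$ cover a smooth spacelike Cauchy surface of $N$. This implies the time-slice property, and also that each element of $\Uc(N)$ lies in $\Uc(O)$ for some region $O\Subset N$. Additivity passes to tensor products. It is not required in~\cite{FV}, but it ensures that whatever crosses the coupling zone is carried by observables of arbitrarily small regions.

A \emph{measurement scheme} for a theory $\Ac$, with compact coupling zone $K$, involves a probe theory $\Bc$ and a coupled theory $\Cc$. For regions $N$ disjoint from $J^+(K)\cap J^-(K)$ there are isomorphisms $\chi_N:\Ac(N)\otimes\Bc(N)\to\Cc(N)$, compatible with inclusions. The scattering morphism is the automorphism $\Theta=\chi_{M^-}^{-1}\circ\chi_{M^+}$ of $\Ac(M)\otimes\Bc(M)$. The scheme is completed by a probe state $\varpi$ and finitely many positive elements $B_r\in\Bc(M)$ with sum $\II$. Its instrument, in the Heisenberg picture, is
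\begin{equation}
\If_r(A)=\eta_\varpi\bigl(\Theta(A\otimes B_r)\bigr),\qquad \eta_\varpi(A\otimes B)=\varpi(B)A .
\end{equation}

\paragraph{The scalar field}
Let $P=\Box+m^2$, and let $E=E^--E^+$ be the difference of its advanced and retarded Green operators~\cite{BGP}. All test functions are real. Put $\Sc(N)=EC_0^\infty(N)$. Then $\Sc=\Sc(M)$ is the space of smooth solutions with spatially compact support. The form $\sigma(Ef,u)=\int fu$ is nondegenerate on each $\Sc(N)$. A sequence converges in $\Sc$ if it converges in $C^\infty(M)$ with supports in $J(Q)$ for a fixed compact $Q$.

Let $Q$ be a compact subset of a region $N$ and let $u\in\Sc$. Then
\begin{equation}\label{eq:supp}
\supp u\subset J(Q)\ \Longrightarrow\ u\in\Sc(N),\qquad\qquad u|_N=0\ \Longrightarrow\ u\in\Sc(Q^\perp).
\end{equation}
Indeed, the closed sets $J^\pm(Q)\setminus N$ are disjoint. Choose $\theta$ equal to $1$ near $J^-(Q)\setminus N$ and in the far past, and to $0$ near $J^+(Q)\setminus N$ and in the far future. Then $u=EP(\theta u)$, and the test function $P(\theta u)$ is supported in $\supp u\cap(N\cup Q^\perp)$.

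The system algebra $\Ac(N)$ is spanned by unitaries $W(u)$, $u\in\Sc(N)$, with
\begin{equation}
W(u)W(v)=e^{-i\sigma(u,v)/2}W(u+v),\qquad\text{so that}\quad W(v)^*W(u)W(v)=e^{i\sigma(v,u)}W(u).
\end{equation}
Applying a partition of unity to Cauchy data shows that $\Ac$ is additive. We fix a representation on a Hilbert space $\Fc$, with cyclic unit vector $\Omega$, in which $W(u_n)\to W(u)$ strongly whenever $u_n\to u$. Any quasifree state with distributional two-point function provides one.

For a subspace $\Zs\subset\Sc$ let $\Rc(\Zs)=W(\Zs)''$, and abbreviate $\Rc(\Sc(N))$ to $\Rc(N)$. Let $\Ak$ be the norm closure of the union of the $\Rc(\Zs)$ with $\dim\Zs<\infty$. It contains the Weyl $C^*$-algebra and every bounded operator that involves only finitely many modes.

\paragraph{Instruments}
An \emph{instrument} is a finite family of completely positive maps $\If_r:\Ac(M)\to B(\Fc)$ with $\sum_r\If_r(\II)=\II$. An instrument with one outcome is a \emph{channel}. We call $\If$ \emph{continuous} if $\If_r(W(u_n))\to\If_r(W(u))$ weakly whenever $u_n\to u$. Normal instruments on $B(\Fc)$, i.e., those given by Kraus operators, are continuous.

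Limits of instruments are taken pointwise in the weak operator topology. Thus outcome probabilities and updated expectation values converge for every normal initial state. We say that $\If$ is \emph{realizable at $K$} if, for every region $L\supset K$, it is a limit of instruments of measurement schemes with coupling zone in $L$.

\section{General description of the realizable instruments}\label{sec:general}

\subsection{The main theorem}

Fix a finite set of outcomes. Let $\Dk$ be the universal unital $*$-algebra generated by two copies $A\mapsto A^\pm$ of $\Ac(M)$, together with mutually orthogonal projections $e_r$ that sum to $\II$ and commute with every $A^+$. For compact $K$, let $\Dk_K$ be its quotient by the relations
\begin{itemize}
\item[R1] $W(Ef)^+=W(Ef)^-$ if $\supp f\subset K^\perp$;
\item[R2] $[W(Eh)^+,W(Ef)^-]=0$ if $\supp h\subset M^+$ and $\supp f\subset M^-$ are causally disjoint.
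\end{itemize}

A \emph{causal dilation of $\If$ at $K$} consists of a representation $\pi$ of $\Dk_K$ on a Hilbert space $\Hc$ and an isometry $V:\Fc\to\Hc$ such that
\begin{equation}\label{eq:dilation}
\pi^-(A)V=VA,\qquad \If_r(A)=V^*\Pi_r\pi^+(A)V\qquad(A\in\Ac(M)),
\end{equation}
where $\pi^\pm(A)=\pi(A^\pm)$ and $\Pi_r=\pi(e_r)$. No continuity is required of $\pi$.

We say that $\If$ satisfies the \emph{causal inequalities at $K$} if, for finite sums,
\begin{equation}\label{eq:ineq}
\sum_iA_i^-e_{r_i}B_i^+C_i^-=\sum_jY_j^*Y_j\ \text{ in }\Dk_K\qquad\Longrightarrow\qquad \sum_iA_i\,\If_{r_i}(B_i)\,C_i\ge0 .
\end{equation}
The simplest instances come from R1 and R2 themselves, taken with either sign. They say that the channel $\Ec=\sum_r\If_r$ fixes $\Ac(K^\perp)$, and that $\Ec(W(Eh))$ commutes with $W(Ef)$ for $f,h$ as in R2. An instrument with these two properties will be called \emph{nonsignalling at $K$}. The second property says that a displacement of the field before the operation cannot be detected afterwards at spacelike separation. The family~\eqref{eq:ineq} also contains Tsirelson's bounds for two causally disjoint laboratories, each of which prepares the field in $M^-$ and observes it in $M^+$.

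\begin{theorem}\label{thm:main}
Let $K\subset M$ be compact and let $\If$ be a continuous instrument. Assume either that $\If$ takes values in $\Ak$, or that $\Fc$ is the vacuum representation on four-dimensional Minkowski space. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\If$ is realizable at $K$;
\item[(b)] $\If$ satisfies the causal inequalities at $K$;
\item[(c)] $\If$ has a causal dilation at $K$;
\item[(d)] for every region $L\supset K$, $\If$ is a limit of instruments of detector schemes with coupling zone in $L$.
\end{itemize}
\end{theorem}

Detector schemes are defined in Section~\ref{sec:probe}. They are measurement schemes with additive probe and coupled theories, so (d) implies (a). The main step, (c)$\Rightarrow$(d), occupies Sections~\ref{sec:probe}--\ref{sec:mink}.

\subsection{Necessity}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
An identity as on the left of~\eqref{eq:ineq} follows from finitely many of the relations R1 and R2. Remove from $M$ the set $J(\supp f)$ for each relation R1 used, and $J^+(\supp h)\cup J^-(\supp f)$ for each relation R2 used. What remains is a region $L\supset K$.

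Consider a scheme with coupling zone in $L$, and suppose first that the $B_r$ are orthogonal projections. The assignments
\[
A^-\mapsto A\otimes\II,\qquad A^+\mapsto\Theta(A\otimes\II),\qquad e_r\mapsto\Theta(\II\otimes B_r)
\]
define a homomorphism of $\Dk$. It respects the relations R1 in question by~\cite[Prop.~3.1(b)]{FV}, and the relations R2 in question by Einstein causality in $\Cc$. The map $\eta_\varpi$ is positive and is an $\Ac(M)$-bimodule map. Hence the instrument of the scheme satisfies the inequality, and so does any limit of such instruments.

For general $B_r$, write $B_r=\sum_kD_{rk}^*D_{rk}$ and arrange the $D_{rk}$ in a column $D$. Then $D^*D=\II$, and
\[
U=\begin{pmatrix}0&-D^*\\ D&\II-DD^*\end{pmatrix}
\]
is a unitary matrix over $\Bc(M)$. Conjugating diagonal projections by $U$ gives orthogonal projections with sum $\II$ and top left entries $B_r$. The same argument now applies to matrices over $\Ac(M)\otimes\Bc(M)$, with $\eta_\varpi$ acting on the top left entry.
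\end{proof}

This proof applies equally to schemes formulated with $C^*$-algebras or von Neumann algebras.

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
The elements $A^-e_rB^+C^-$ span a self-adjoint subspace of $\Dk_K$ that contains $\II$. By~\eqref{eq:ineq}, the formula
\[
\vartheta(A^-e_rB^+C^-)=\langle\Omega,A\,\If_r(B)\,C\Omega\rangle
\]
gives a well-defined functional on this subspace, which is nonnegative on sums of squares. The algebra $\Dk_K$ is spanned by unitaries $U$, and $2\II-U-U^*=(\II-U)^*(\II-U)$. So $\II$ is an order unit, and the extension theorem of M.~Riesz extends $\vartheta$ to a state on $\Dk_K$. Its GNS representation $(\pi,\Hc,\Omega_\vartheta)$ is by bounded operators, and $VA\Omega=\pi^-(A)\Omega_\vartheta$ defines an isometry satisfying~\eqref{eq:dilation}.
\end{proof}

\subsection{Operations for which causality suffices}

By~\cite{MSN}, the absence of signalling does not imply realizability in general. It does so for two large classes of operations.

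\begin{corollary}\label{cor:sorkin}
Let $\Ec$ be a channel satisfying the hypotheses of Theorem~\ref{thm:main}. Suppose that either
\begin{itemize}
\item[(i)] $\Ec$ is a $*$-homomorphism, for instance $\Ec(A)=U^*AU$ with $U$ unitary; or
\item[(ii)] $\Ec$ is quasifree, i.e., $\Ec(W(u))=\gamma(u)W(Gu)$ for a function $\gamma$ and a linear map $G$ on $\Sc$.
\end{itemize}
Then $\Ec$ is realizable at $K$ if and only if it is nonsignalling at $K$.
\end{corollary}

\begin{proof}
Necessity is contained in (a)$\Rightarrow$(b). For sufficiency we give causal dilations. In case (i), take $\Hc=\Fc$, $V=\II$, $\pi^-=\mathrm{id}$ and $\pi^+=\Ec$.

In case (ii), conjugate the positive matrix $[\Ec(W(u_i)^*W(u_j))]$ by the diagonal matrix with entries $W(Gu_i)$. This shows that $\gamma$ defines a state on the Weyl algebra of $\sigma'=\sigma-\sigma(G\,\cdot\,,G\,\cdot\,)$. Let $(W',\Omega')$ be its GNS representation, and put
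\[
\pi^-(A)=A\otimes\II,\qquad\pi^+(W(u))=W(Gu)\otimes W'(u),\qquad V\psi=\psi\otimes\Omega' .
\]
By continuity, $\gamma$ does not vanish on small multiples of any given $u$. The nonsignalling condition therefore gives $\sigma(GEh,Ef)=0$ for $f,h$ as in R2, and R2 follows.

For $v\in\Sc(K^\perp)$ it gives $Gv=v$ and $\gamma(v)=1$. Since $W(v)$ is in the multiplicative domain of $\Ec$, we also have $\sigma(v,Gu)=\sigma(v,u)$ for all $u$. Thus $W'(v)$ is central and fixes $\Omega'$. Hence $W'(v)=\II$, and R1 holds.
\end{proof}

In the Minkowski vacuum, case (i) applies to every unitary operator on Fock space. The random displacement channels of~\cite{MSN} belong to case (ii), with $G=\mathrm{id}$.

\section{A specific probe model}\label{sec:probe}

\paragraph{Local interactions}
Let $\Uc$ be an additive theory and let $K_0$ be compact. For $\lambda\in C^\infty(M;\RR)$ write $|\lambda|=K_0\cap\supp\lambda$. A \emph{local interaction} with zone $K_0$ is a family of unitaries $S(\lambda)\in\Uc(M)$, with $S(0)=\II$, such that
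\begin{itemize}
\item[I1] $S(\lambda)\in\Uc(N)$ for every region $N\supset|\lambda|$;
\item[I2] $S(\kappa+\mu+\nu)=S(\kappa+\mu)S(\mu)^*S(\mu+\nu)$ whenever $J^+(|\kappa|)\cap|\nu|=\emptyset$.
\end{itemize}
The following is proved in Appendix~\ref{appx}.

\begin{proposition}\label{prop:coupled}
Let $S_1,\dots,S_n$ be local interactions whose zones satisfy $K_j\cap J^-(K_i)=\emptyset$ for $i<j$. Then there is an additive coupled theory with coupling zone $\bigcup_iK_i$ and scattering morphism $A\mapsto S^*AS$, where $S=S_n(1)\cdots S_1(1)$.
\end{proposition}

\paragraph{Detectors}
Let $\Jc$ be the real span of the distributions $f\mapsto\int\rho(s)f(\gamma(s))\,ds$, where $\gamma$ is a smooth timelike curve and $\rho$ is a test function. Its elements will be called \emph{worldline sources}.

The wavefront set of $j\in\Jc$ contains only spacelike covectors, while that of $E$ contains only pairs of nonzero null covectors~\cite{DH}. Hence $Ej$ is smooth~\cite[\S8.2]{Hormander}. By~\eqref{eq:supp}, $Ej\in\Sc(N)$ for every region $N\supset\supp j$. Pointlike couplings therefore need no enlargement of the Weyl algebra.

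There is a symmetric bilinear form $q$ on $\Jc$ with
\begin{equation}\label{eq:q}
q(j,j')=-\tfrac14\sigma(Ej,Ej')\qquad\text{if } J^+(\supp j)\cap\supp j'=\emptyset .
\end{equation}
To see this, let $I\subset\Jc\otimes\Jc$ be the span of these $j\otimes j'$, and let $I'$ be its image under the flip. An element of $I\cap I'$ is a distribution with compact support in the open set of causally disjoint pairs. A fine partition of unity splits it into products of causally disjoint sources, so $\sigma(E\,\cdot\,,E\,\cdot\,)$ vanishes on it. We may therefore define $q$ as $-\frac14\sigma(E\,\cdot\,,E\,\cdot\,)$ on $I$ and as $+\frac14\sigma(E\,\cdot\,,E\,\cdot\,)$ on $I'$, extend linearly, and symmetrize. The freedom in the extension corresponds to renormalizing the self-energy of a point source, and will not matter.

Fix $q$ and put
\begin{equation}
w(j)=e^{iq(j,j)}W(Ej).
\end{equation}
For $j,j'$ as in~\eqref{eq:q} and any $j_0\in\Jc$, the Weyl relations give
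\[
w(j+j_0+j')=w(j+j_0)\,w(j_0)^*\,w(j_0+j').
\]

A \emph{qubit} on an inextendible timelike curve is the additive theory that assigns $M_2(\CC)$ to regions meeting the curve and $\CC\II$ to all others. Take finitely many qubits, each with a source $j_k$ on its curve, and let $|z\rangle$ be the joint eigenvectors of their Pauli matrices $\sigma_z^{(k)}$. Then
\begin{equation}\label{eq:udw}
S(\lambda)=\sum_{z\in\{\pm1\}^n}w\Bigl(\lambda\sum_kz_kj_k\Bigr)\otimes|z\rangle\langle z|
\end{equation}
is a local interaction with zone $\bigcup_k\supp j_k$. Property I2 was just noted. Property I1 holds because only the $z_k$ with $\lambda j_k\ne0$ occur. This is the exactly solvable interaction of gapless Unruh--DeWitt detectors with the field, cf.~\cite{Landulfo}.

\paragraph{The control theory}
Take a real vector space whose basis consists of countably many copies of each inextendible piecewise smooth causal curve in $M$. For a finite set $F$ of basis vectors, let $\GL(F)$ be the group of invertible maps of their span, extended so as to fix the other basis vectors. Let $\Lambda(N)$ be the group generated by those $\GL(F)$ for which all the curves in $F$ pass through a common point of $N$. The \emph{control theory} is the net of group algebras
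\begin{equation}
\Pc(N)=\CC[\Lambda(N)],\qquad g^*=g^{-1}\quad(g\in\Lambda(N)).
\end{equation}

\begin{lemma}\label{lem:control}
$\Pc$ is an additive theory, and $\Lambda(M)$ contains every $\GL(F)$.
\end{lemma}

\begin{proof}
Isotony is clear. No causal curve meets two causally disjoint regions, so Einstein causality holds.

Let the regions $N_\alpha\subset N$ cover a spacelike Cauchy surface $\Sigma$ of $N$, and let $\Lambda'$ be generated by the $\Lambda(N_\alpha)$. Call basis vectors $a,b$ equivalent if $a=b$ or $\GL(\{a,b\})\subset\Lambda'$. This is transitive, because the transposition of $b$ and $c$ conjugates $\GL(\{a,b\})$ into $\GL(\{a,c\})$.

All curves through a given $x\in N_\alpha$ are equivalent. Their class is locally constant in $x$, because all points near $x$ are joined by timelike curves to one point of $N_\alpha$. It is therefore constant on each component of $\Sigma$. The curves through any point of $N$ all meet the same component of $\Sigma$, so they are equivalent. For $|F|\ge2$ the group $\GL(F)$ is generated by the $\GL(\{a,b\})$ with $a,b\in F$. Hence $\Lambda'=\Lambda(N)$. For $N=M$ the surface $\Sigma$ is connected, so all basis vectors are equivalent.
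\end{proof}

The next lemma turns commutation relations into localization. An \emph{involution} means a self-adjoint unitary.

\begin{lemma}\label{lem:embed}
Let $R_v$ be finitely many involutions on a Hilbert space with density matrix $\rho$. Assign points $p_v\in M$ to some of them, in such a way that $R_v$ and $R_{v'}$ commute whenever $p_v$ and $p_{v'}$ are causally disjoint. Then there are involutions $\cs_v\in\Pc(M)$ and a state $\varpi$ on $\Pc(M)$ such that
\begin{itemize}
\item[(i)] $\cs_v\in\Pc(N)$ for every region $N\ni p_v$;
\item[(ii)] $\cs_v$ and $\cs_{v'}$ commute whenever $R_v$ and $R_{v'}$ do;
\item[(iii)] $\varpi(\cs_{v_1}\cdots\cs_{v_n})=\tr(\rho R_{v_1}\cdots R_{v_n})$ for all $v_1,\dots,v_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Join $v$ and $v'$ by an edge if $R_v$ and $R_{v'}$ do not commute. Choose distinct basis vectors $a_v$ for the vertices and $a_{vv'}$ for the edges. We require the curve of $a_v$ to pass through $p_v$, and that of $a_{vv'}$ through $p_v$ and $p_{v'}$, where these points are assigned. This is possible by hypothesis. With $a^*$ denoting coordinate functionals, and with sums over the neighbours of $v$, put
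\[
\alpha_v=a_v+\sum_{v'}a_{vv'},\qquad \alpha_v^\vee=(2+2\deg v)\,a_v^*-2\sum_{v'}a_{vv'}^*,\qquad \cs_v(x)=x-\alpha_v^\vee(x)\,\alpha_v .
\]
Then $\alpha_v^\vee(\alpha_v)=2$, so $\cs_v$ is a reflection. It involves only basis vectors attached to $v$, which gives (i) and (ii).

For $v'\ne v$, the number $\alpha_v^\vee(\alpha_{v'})$ is $-2$ on edges and $0$ otherwise. The $\alpha_v$ are linearly independent. On their span, the $\cs_v$ therefore give the geometric representation of the Coxeter group in which non-adjacent generators commute and adjacent ones satisfy no relation. That representation is faithful, by the theorem of Tits~\cite[\S\S5.3--5.4]{Humphreys}. So the $\cs_v$ generate a copy $\Gamma$ of this Coxeter group, and $\cs_v\mapsto R_v$ extends to a unitary representation $R$ of $\Gamma$.

Put $\varpi(g)=\tr\rho R(g)$ on $\Gamma$, and $\varpi(g)=0$ elsewhere on $\Lambda(M)$. Splitting a matrix $[\varpi(g_i^{-1}g_j)]$ according to cosets of $\Gamma$ shows that it is positive. So $\varpi$ is a state.
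\end{proof}

\paragraph{Detector schemes}
Let finitely many points $p_v$ lie on the curves of qubits $k(v)$. Let $\cs_v$ be commuting involutions of $\Pc$, localized at these points as in Lemma~\ref{lem:embed}(i). The elements $G_v=\frac14(\II-\cs_v)(\II-\sigma_x^{(k(v))})$ are commuting projections, so
\begin{equation}\label{eq:gate}
S(\lambda)=\prod_v\exp\bigl(i\pi\lambda(p_v)G_v\bigr)
\end{equation}
is a local interaction with zone $\{p_v\}_v$. At $\lambda=1$ it flips the qubit $k(v)$ when $\cs_v=-1$.

A \emph{detector scheme} is a measurement scheme whose probe is the tensor product of $\Pc$ with finitely many qubits, and whose coupled theory is obtained from interactions~\eqref{eq:udw} and~\eqref{eq:gate} by Proposition~\ref{prop:coupled}.

Fix a splitting $L\cong\RR\times\Sigma$ of a region. A \emph{box} is a set $Q=[s-d,s+d]\times\ol O$, where $O$ is open and relatively compact in a coordinate patch of $\Sigma$. Let $\Jc(Q)$ consist of the worldline sources supported in the interior of $Q$ on finitely many curves $\RR\times\{y\}$.

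\begin{proposition}\label{prop:scheme}
Let $Q_a$ be finitely many boxes with a common time interval, and $Q'_b$ finitely many boxes with a common, strictly later, time interval. Let $j_a\in\Jc(Q_a)$ and $j'_b\in\Jc(Q'_b)$. On a Hilbert space $\Kc$, let $\rho$ be a density matrix, let $\Pi_r$ be orthogonal projections with sum $\II$, and let $(x_a)$ and $(y_b)$ each be a commuting family of self-adjoint operators with finite spectrum. Suppose that $[x_a,y_b]=0$ unless $Q_a\ll Q'_b$. Then there is a detector scheme with coupling zone in $L$ and instrument
\begin{equation}\label{eq:scheme}
A\mapsto\eta_\rho\bigl(F^*F'^*(A\otimes\Pi_r)F'F\bigr),\qquad F=w\Bigl(\sum_ax_aj_a\Bigr),\quad F'=w\Bigl(\sum_by_bj'_b\Bigr).
\end{equation}
Here $F$ and $F'$ are defined by the joint spectral decompositions of the $x_a$ and the $y_b$.
\end{proposition}

\begin{proof}
Write each $x_a$ as a real combination of involutions that are functions of $x_a$, and split each $j_a$ into sources on single curves. This gives $\sum_ax_aj_a=\sum_kR_k\tilde\jmath_k$. Introduce a qubit for each $k$, whose curve follows that of $\tilde\jmath_k$ through the box. Assign one copy of $R_k$ to the point where this curve enters the box, and another to the point where it leaves. Do the same for the $y_b$ and $j'_b$. Finally, include the involutions $\II-2\Pi_r$ without assigning points to them. Lemma~\ref{lem:embed} applies to this family.

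Prepare $\Pc$ in the state $\varpi$ of that lemma, and every qubit with $\sigma_z=1$. Apply~\eqref{eq:gate} at the entry points of the $Q_a$, then~\eqref{eq:udw}, then~\eqref{eq:gate} at the exit points. Repeat this for the $Q'_b$. The six zones are ordered by $T$, and $L$ is causally convex, so Proposition~\ref{prop:coupled} applies. Let $p_r$ be the commuting projections in $\Pc(M)$ that correspond to the $\Pi_r$. Take $B_r=p_r\prod_{r'<r}(\II-p_{r'})$, adding $\prod_r(\II-p_r)$ to the last one.

By Lemma~\ref{lem:embed}(iii), the instrument may be computed with each $\cs_v$ replaced by $R_v$. Then $B_r$ becomes $\Pi_r$. The first interaction sets $\sigma_z^{(k)}=R_k$, the second applies $F$, and the third returns the qubits to their initial state. The other three apply $F'$ in the same way.
\end{proof}

\section{Application of the probe model to a causal dilation}\label{sec:applic}

In this section $\If$ is continuous, takes values in $\Ak$, and has a causal dilation at $K$. We prove (d) for a given region $L\supset K$. Choose a region $N$ with $K\subset N\Subset L$, and a splitting of $L$ such that $|T|<1$ on $\ol N$.

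\subsection{Localization of the instrument}

For $u\in\Sc$ define
\begin{equation}
A_r(u)=W(u)^*\If_r(W(u)).
\end{equation}
By~\eqref{eq:dilation}, $A_r(u)$ is a contraction. By~\eqref{eq:dilation} and R1, each $\If_r$ is an $\Ac(K^\perp)$-bimodule map. Consequently
\begin{equation}\label{eq:A}
A_r(u+v)=A_r(u),\qquad [A_r(u),W(v)]=0\qquad(v\in\Sc(K^\perp)).
\end{equation}

\begin{lemma}\label{lem:modes}
Given finitely many operators $A_r(u)$ and $\epsilon>0$, there is a finite-dimensional symplectic subspace $\Zs\subset\Sc(N)$ such that each of them is within $\epsilon$ of $\Rc(\Zs)$ in norm.
\end{lemma}

\begin{proof}
Choose $B_0\in\Rc(\Zs_0)$ within $\epsilon$ of $A_r(u)$, with $\dim\Zs_0<\infty$. Conjugations by the $W(v)$, $v\in\Sc(K^\perp)$, commute with each other, preserve $\Rc(\Zs_0)$ and fix $A_r(u)$. The Markov--Kakutani theorem gives a fixed point $B\in\Rc(\Zs_0)$ within $\epsilon$ of $A_r(u)$.

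Let $\Zs_1$ be the subspace of $\Zs_0$ that is $\sigma$-orthogonal to $\Sc(K^\perp)$. It is cut out by finitely many $v_i\in\Sc(K^\perp)$. Work in a finite-dimensional symplectic space containing $\Zs_0$ and the $v_i$. There, by the Stone--von Neumann theorem, the relative commutant of the algebra of a subspace is the algebra of its symplectic complement. Hence $B\in\Rc(\Zs_1)$.

Elements of $\Zs_1$ vanish on $K^\perp$, so $\Zs_1\subset\Sc(N)$ by~\eqref{eq:supp}. Finitely many such subspaces lie in a finite-dimensional symplectic subspace of $\Sc(N)$.
\end{proof}

\subsection{Sampling with a time delay}

Let $D_su$ be the Cauchy data of $u|_L$ at $T=s$, viewed as a pair of functions on $\Sigma$. For a compactly supported pair $\phi$, let $I_s\phi$ be the element of $\Sc(L)$ with $D_sI_s\phi=\phi$.

Consider finite-rank maps
\begin{equation}\label{eq:sampling}
u\mapsto\sum_a\sigma(b_a,u)\,c_a
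\end{equation}
associated with boxes
\[
Q_a=[s-d,s+d]\times\ol{O_a}\ \ll\ \hat Q_a=[s+\tau-d,s+\tau+d]\times\ol{O_a},\qquad 0<2d<\tau<\tfrac12 .
\]
We call~\eqref{eq:sampling} an \emph{in-map at time $s$} if $c_a\in E\Jc(Q_a)$ and $b_a\in EC_0^\infty(\operatorname{int}\hat Q_a)$. We call it an \emph{out-map at time $s$} if $c_a\in EC_0^\infty(\operatorname{int}Q_a)$ and $b_a\in E\Jc(\hat Q_a)$.

\begin{lemma}\label{lem:sampling}
Let $\xi\in C_0^\infty(\Sigma)$. On any finite-dimensional subspace of $\Sc$, the map $u\mapsto I_s(\xi D_su)$ is the pointwise limit of a sequence of in-maps at time $s$, and also of a sequence of out-maps at time $s$.
\end{lemma}

\begin{proof}
As $\tau\to0$ we have $I_s(\xi D_{s+\tau}u)\to I_s(\xi D_su)$. Fix $\tau$. Since $(s,y)\ll(s+\tau,y)$ for all $y$, and this relation is open, there are $d>0$ and a finite cover of $\supp\xi$ by sets $O_c$ for which $Q_c\ll\hat Q_c$. Write $\xi=\sum_c\xi_c$ with $\xi_c\in C_0^\infty(O_c)$.

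The map $u\mapsto I_s(\xi_cD_{s+\tau}u)$ takes values in $EC_0^\infty(\operatorname{int}Q_c)$. This follows from~\eqref{eq:supp}, since a compact acausal set has arbitrarily small causally convex neighbourhoods. The map also annihilates every $u$ that vanishes on $\operatorname{int}\hat Q_c$. On a finite-dimensional subspace, its coefficients in a basis of its range are therefore functionals $\sigma(b,\cdot\,)$ with $b\in EC_0^\infty(\operatorname{int}\hat Q_c)$. Summing over $c$ gives a map~\eqref{eq:sampling} in which all $b_a$ and $c_a$ come from test functions in the required boxes.

It remains to approximate $Ef$, for $f\in C_0^\infty(\operatorname{int}Q)$, by elements of $E\Jc(Q)$. Write the density defined by $f$ as an integral over $y$ of its restrictions to the curves $\RR\times\{y\}$, and let $j_n$ be Riemann sums for this integral. They converge to $f$ as distributions, and each $\partial_T^kj_n$ is a bounded sequence of measures. So they converge in H\"ormander's space of distributions with wavefront set in the annihilator of $\partial_T$. That cone is spacelike, and hence $Ej_n\to Ef$ in $C^\infty(M)$~\cite[\S8.2]{Hormander}. All supports lie in the causal future and past of one compact set, so a diagonal sequence completes the proof.
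\end{proof}

\subsection{Teleporting the field through the dilation}

Let $\ol W$ be the complex conjugate representation on $\ol\Fc$, which obeys the Weyl relations for $-\sigma$. Then
\begin{equation}
e^{iX(u)}=W(u)\otimes\ol W(u)
\end{equation}
defines commuting self-adjoint operators $X(u)$ on $\Fc\otimes\ol\Fc$, linear in $u$. We work on $\Fc\otimes(\Fc\otimes\ol\Fc)$, where the first factor is the system. The subscript in $B_1$ indicates that $B$ acts on the middle factor.

Take an in-map $t$ at time $-2$ and an out-map $g$ at time $2$, written as
\begin{equation}
tk=\sum_a\sigma(f_a,k)\,Ej_a,\qquad gh=\sum_b\sigma(Ej'_b,h)\,f'_b ,
\end{equation}
and put $F_t=w\bigl(\sum_aX(f_a)j_a\bigr)$.

\begin{lemma}\label{lem:teleport}
Let $\rho$ be a density matrix on $\Fc\otimes\ol\Fc$. For any finite set of $h\in\Sc$, there are detector schemes with coupling zone in $L$ whose instruments, evaluated on $W(h)$, converge weakly to
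\begin{equation}\label{eq:value}
\eta_\rho\Bigl(F_t^*\bigl(W(h)\otimes e^{iX(gh)}A_r(gh)_1\bigr)F_t\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
On $\Kc=\Hc\otimes\ol\Fc$, each of $U^\pm(u)=\pi^\pm(W(u))\otimes\ol W(u)$ is a unitary representation of the abelian group $\Sc$. Let $\Nc^\pm(u)$ be the von Neumann algebra generated by $U^\pm(\RR u)$.

Write $Q_a\ll\hat Q_a$ for the boxes of $t$ and $Q'_b\ll\hat Q'_b$ for those of $g$. Thus $j_a$, $f_a$, $f'_b$ and $j'_b$ are associated with $Q_a$, $\hat Q_a$, $Q'_b$ and $\hat Q'_b$ respectively. We have $\hat Q_a\subset M^-$ and $Q'_b\subset M^+$. If these two boxes are causally disjoint, then $\Nc^-(f_a)$ commutes with $\Nc^+(f'_b)$, by R2 and Einstein causality for $\ol W$. Otherwise a point of $\hat Q_a$ causally precedes a point of $Q'_b$, and so $Q_a\ll\hat Q'_b$. This is the purpose of the time delay.

Proposition~\ref{prop:scheme} therefore applies to any self-adjoint $x_a\in\Nc^-(f_a)$ and $y_b\in\Nc^+(f'_b)$ of finite spectrum. We use the projections $\Pi_r\otimes\II$ and the density matrix $\tilde V\rho\tilde V^*$, where $\tilde V=V\otimes\II$. The projections commute with the $y_b$, so
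\begin{equation}\label{eq:out}
F'^*(W(h)\otimes\Pi_r)F'=W(h)\otimes\Pi_r\prod_be^{i\sigma(Ej'_b,h)y_b}.
\end{equation}

For fixed $b$, let $c$ run over the finitely many numbers $\sigma(Ej'_b,h)$. The commuting unitaries $U^+(cf'_b)$ respect every integer relation among these numbers. By Kronecker's theorem, their joint spectrum lies in the closure of $\{(e^{icy})_c:y\in\RR\}$. So we can choose $y_b$ as a finitely valued Borel function of them, with every $\|e^{icy_b}-U^+(cf'_b)\|$ as small as we like. Then~\eqref{eq:out} is as close as we like in norm to $W(h)\otimes\Pi_rU^+(gh)$. By~\eqref{eq:dilation},
\[
\tilde V^*\Pi_rU^+(gh)\tilde V=\If_r(W(gh))\otimes\ol W(gh)=e^{iX(gh)}A_r(gh)_1 .
\]

Finally, $U^-(u)\tilde V=\tilde Ve^{iX(u)}$. Compression by $\tilde V$ is thus a normal homomorphism of $\Nc^-(f_a)$ onto the von Neumann algebra of $X(f_a)$. Any finitely valued real Borel function of $X(f_a)$ therefore lifts to an admissible $x_a$, and $F$ preserves the range of $\II\otimes\tilde V$. As these functions tend pointwise to the identity function, the compression of $F$ tends strongly to $F_t$. So~\eqref{eq:scheme} tends weakly to~\eqref{eq:value}.
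\end{proof}

We next compute the action of $F_t$. Put $t'h=\sum_a\sigma(Ej_a,h)f_a$, so that $\sigma(k,t'h)=-\sigma(tk,h)$. The Weyl relations give
\begin{equation}\label{eq:Z}
F_t^*\bigl(W(h)\otimes e^{iX(gh)}\bigr)F_t=W(h)\otimes e^{iZ(h)},\qquad Z(h)=X(t'h+gh).
\end{equation}
Write $W(k)_1=e^{i\Phi_1(k)}$, $J=\sum_aX(f_a)j_a$ and $j(k)=\sum_a\sigma(f_a,k)j_a$. Conjugation by $W(k)_1$ shifts $X(f_a)$ by $\sigma(f_a,k)$, so $F_t^*W(k)_1F_t=w(J)^*w(J+j(k))W(k)_1$. Collecting the phases gives
\begin{equation}\label{eq:Y}
F_t^*W(k)_1F_t=W(tk)\otimes e^{iY(k)},\qquad Y(k)=\Phi_1(k)+X(\ell k),
\end{equation}
where $\ell k=\sum_a\bigl(\frac12\sigma(Ej_a,tk)+2q(j_a,j(k))\bigr)f_a$.

The operators $Y(k)$ and $Z(h)$ are linear fields on $\Fc\otimes\ol\Fc$, and they represent the noise of the teleportation. The $Z(h)$ commute with one another, while
\begin{equation}\label{eq:comm}
[Y(k),Y(k')]=i\bigl(\sigma(k,k')-\sigma(tk,tk')\bigr),\qquad [Y(k),Z(h)]=i\bigl(\sigma(k,gh)-\sigma(tk,h)\bigr).
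\end{equation}
The first formula follows by comparing the Weyl relations on the two sides of~\eqref{eq:Y}.

\subsection{Choice of the parameters}

Fix finitely many $h\in\Sc$, finitely many unit vectors $\psi\in\Fc$, and $\epsilon>0$. By Lemma~\ref{lem:teleport} and polarization, it suffices to choose $g$, $t$ and $\rho$ so that the expectation of~\eqref{eq:value} in each $\psi$ is within $5\epsilon$ of $\langle\psi,\If_r(W(h))\psi\rangle$. Let $\Hs$ be the span of the given $h$, with a Euclidean norm in which they have length at most $1$. Let $\mathbb E$ denote the average over a centred Gaussian variable $y\in\Hs$ with covariance $\epsilon^{-2}$ times the identity. The order of the following choices matters.

\paragraph{The out-map}
Take $\xi\in C_0^\infty(\Sigma)$ equal to $1$ near $J^+(\ol N)\cap\{T=2\}$, and put $g_0h=I_2(\xi D_2h)$. Then $g_0h=h$ on $N$. By~\eqref{eq:supp} and~\eqref{eq:A}, $A_r(g_0h)=A_r(h)$.

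By Lemma~\ref{lem:sampling}, there are out-maps $g$ for which $\Delta=g-g_0$ tends to zero on $\Hs$. Along this sequence $W(\Delta y)\to\II$ strongly, and $A_r(gh)\to A_r(h)$ weakly because $\If$ is continuous. By dominated convergence we may fix $g$ such that
\begin{equation}\label{eq:step1}
\Bigl|\,\mathbb E\bigl\langle\psi,W(h)\,W(\Delta y)^*A_r(gh)W(\Delta y)\,\psi\bigr\rangle-\langle\psi,\If_r(W(h))\psi\rangle\Bigr|<\epsilon
\end{equation}
for all the given $h$, $\psi$ and $r$.

\paragraph{The modes and the in-map}
By Lemma~\ref{lem:modes}, fix a finite-dimensional symplectic subspace $\Zs\subset\Sc(N)$ such that each $A_r(gh)$ is within $\epsilon$ of $\Rc(\Zs)$. Give $\Zs$ a Euclidean norm. Apply Lemma~\ref{lem:sampling} with a cutoff equal to $1$ on the supports of all $D_{-2}k$, $k\in\Zs$. This gives in-maps $t_n$ that converge to the identity on $\Zs$. Let $Y_n$ and $Z_n$ be the corresponding noise fields.

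Since $\sigma(k,g_0h)=\sigma(k,h)$ for $k\in\Zs$, equation~\eqref{eq:comm} gives
\[
[Y_n(k),Z_n(h)]=i\sigma(k,\Delta h)+i\sigma(k-t_nk,h)\qquad(k\in\Zs,\ h\in\Hs).
\]
The first term need not be small, because $\Zs$ was chosen after $g$. So we cannot ask for both noise fields to be small. Instead we make $Z_n$ small, and arrange that $Y_n$ acts as the random displacement already allowed for in~\eqref{eq:step1}.

\paragraph{The probe state}
We use the following fact about Gaussian states. Consider a finite-dimensional real space of linear fields on $\Fc\otimes\ol\Fc$. Let $C$ be a positive definite quadratic form on it such that $|[z,z']|^2<4C(z)C(z')$ for all nonzero $z,z'$. Then there is a density matrix with $\tr\rho e^{iz}=e^{-C(z)/2}$. For a symplectic space this is standard~\cite[Ch.~5]{Holevo}. In general, embed the space in a finite-dimensional symplectic one and take $C$ large on a complement.

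Let $|h|_n$ be the distance from $h$ to the kernel of $Z_n$ in $\Hs$, and let $\beta(k)$ be the norm of the functional $\sigma(k,\Delta\,\cdot\,)$ on $\Hs$. The commutator $[Y_n(k),Z_n(h)]$ depends on $h$ only modulo that kernel. So there are positive numbers $\kappa_n\to0$ such that
\[
\bigl|[Y_n(k),Z_n(h)]\bigr|\le\bigl(\beta(k)+\kappa_n|k|\bigr)|h|_n,\qquad \bigl|[Y_n(k),Y_n(k')]\bigr|\le\kappa_n|k||k'| .
\]
The field $z=Y_n(k)+Z_n(h)$ determines $k$, as the difference of its test solutions in the two factors, and hence it determines $Z_n(h)$. Therefore
\begin{equation}
C_n(z)=\epsilon^2|h|_n^2+\epsilon^{-2}\beta(k)^2+\kappa_n^{1/2}|k|^2
\end{equation}
is a well-defined positive definite quadratic form. The Cauchy--Schwarz inequality gives
\[
\bigl|[z,z']\bigr|\le\bigl(1+\epsilon^{-1}\kappa_n^{3/4}+\kappa_n^{1/2}\bigr)\sqrt{C_n(z)C_n(z')} .
\]
For large $n$ the prefactor is less than $2$, so there is a Gaussian density matrix $\rho_n$ with covariance $C_n$.

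\paragraph{The limit}
For a unit vector $\phi\in\Fc$, consider the normal states
\[
\omega_n(B)=\bigl\langle\phi,\eta_{\rho_n}(F_{t_n}^*B_1F_{t_n})\phi\bigr\rangle,\qquad \omega(B)=\mathbb E\bigl\langle\phi,W(\Delta y)^*BW(\Delta y)\phi\bigr\rangle
\]
on the type I factor $\Rc(\Zs)$. By~\eqref{eq:Y},
\[
\omega_n(W(k))=\langle\phi,W(t_nk)\phi\rangle\,e^{-C_n(Y_n(k))/2}\longrightarrow\langle\phi,W(k)\phi\rangle\,e^{-\beta(k)^2/2\epsilon^2}=\omega(W(k)).
\]
It follows that $\omega_n(B)\to\omega(B)$ for all $B\in\Rc(\Zs)$, by the argument of the quantum L\'evy theorem~\cite{CH}. Indeed, dominated convergence gives this for $B=\int b(k)W(k)\,dk$ with $b\in L^1(\Zs)$, and these operators are norm dense in the compact elements of the factor. For general $B$, insert a finite projection $p$ with $\omega(p)$ close to $1$, and use $\omega_n(p)\to\omega(p)$.

By polarization, therefore,
\begin{equation}\label{eq:levy}
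\eta_{\rho_n}(F_{t_n}^*B_1F_{t_n})\longrightarrow\mathbb E\,W(\Delta y)^*BW(\Delta y)\quad\text{weakly}\qquad(B\in\Rc(\Zs)).
\end{equation}

By~\eqref{eq:Z}, the operator~\eqref{eq:value} for $t_n$ and $\rho_n$ is
\[
W(h)\,\eta_{\rho_n}\bigl(e^{iZ_n(h)}F_{t_n}^*A_r(gh)_1F_{t_n}\bigr).
\]
We have $\tr\rho_n|e^{iZ_n(h)}-\II|^2\le C_n(Z_n(h))\le\epsilon^2$, and $A_r(gh)$ is a contraction. So deleting $e^{iZ_n(h)}$ changes the expectation in $\psi$ by at most $\epsilon$. Now replace $A_r(gh)$ by its approximant in $\Rc(\Zs)$, apply~\eqref{eq:levy} with $n$ large, and undo the replacement. This costs at most $3\epsilon$ and leads to the first term in~\eqref{eq:step1}. The total error is less than $5\epsilon$.

This proves (c)$\Rightarrow$(d), and hence Theorem~\ref{thm:main}, for instruments with values in $\Ak$.\hfill$\square$

\section{Arbitrary instruments in Minkowski space}\label{sec:mink}

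Now let $\Fc$ be the vacuum representation on four-dimensional Minkowski space, with $m\ge0$. The rest of Theorem~\ref{thm:main} follows from Section~\ref{sec:applic} and the next result.

\begin{proposition}
Let $\If$ be a continuous instrument with a causal dilation at $K$, and let $L\supset K$ be a region. Then $\If$ is a limit of continuous $\Ak$-valued instruments, each of which has a causal dilation at some compact subset of $L$.
\end{proposition}

Truncating to finitely many modes spoils causality. We arrange that it does so only over a short distance, and compensate by slowing the field slightly after the operation.

\begin{proof}
Choose $N$ and $T$ as in Section~\ref{sec:applic}. Let $K_1\subset L\cap\{T<1\}$ be a compact set containing $\ol N$ and a neighbourhood of $J^-(\ol N)\cap\{T=-2\}$. Distances refer to a fixed Euclidean metric.

\emph{Step 1: duality.} If $Q$ is a compact subset of a region $O$, then
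\begin{equation}\label{eq:duality}
\Rc(Q^\perp)'\subset\Rc(O).
\end{equation}
By Araki's theorem~\cite{Araki}, the left side is generated by the Weyl operators of those one-particle vectors that are symplectically orthogonal to $\Sc(Q^\perp)$. Such a vector is a distributional solution supported in $J(Q)$. Its smooth averages over small translations lie in $\Sc(O)$ by~\eqref{eq:supp}, and converge to it in norm. This proves~\eqref{eq:duality}. In particular, \eqref{eq:A} gives $A_r(u)\in\Rc(N)$.

\emph{Step 2: a delay.} Take $\zeta\ge0$ in $C_0^\infty(L\cap\{2<T<3\})$, strictly positive on $J^+(K_1)\cap\{T=5/2\}$. Multiply the coefficient of $dT^2$ in the metric by $1-\tau\zeta$, with $\tau>0$ small. This narrows the light cones. Write $J_\tau^\pm$ and $E_\tau^\pm$ for the causal sets and Green operators of the new metric. Let $\beta_\tau$ be its scattering automorphism of $\Ac(M)$, i.e., the relative Cauchy evolution~\cite{BFV}. It is induced by a continuous symplectic map of $\Sc$, which tends pointwise to the identity as $\tau\to0$. So $\If\circ\beta_\tau\to\If$, and it suffices to approximate $\If\circ\beta_\tau$ for fixed $\tau$.

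Let $K'\subset L$ be the union of $K_1$, $\supp\zeta$ and $J^+(K_1)\cap\{T=3\}$. The pairs $(x,z)$ with $x\in K_1$ and $z\in J^+_\tau(x)\cap\{T=3\}$ form a compact set, and each has $x\ll z$ in the original metric. Moreover, a causal curve from $K_1$ to a point outside $J^-(K')$ crosses $\{T=3\}$. Hence there is $\delta>0$ such that, for all $z\notin J^-(K')$,
\begin{equation}\label{eq:margin}
x\in K_1\cap J^-_\tau(z)\quad\Longrightarrow\quad\text{the ball of radius $\delta$ about $x$ lies in }J^-(z).
\end{equation}

\emph{Step 3: a local exchange.} Combine two copies of the field into a complex field on $\Fc\otimes\Fc$. Couple it minimally to the external potential $a=\xi\,d\theta(T)$. Here $\theta$ changes by $\pi/2$ within the slab $|T+2|<\delta'$, and $\xi\in C_0^\infty(\operatorname{int}K_1)$ equals $1$ near $J^-(\ol N)\cap\{T=-2\}$. For small $\delta'$ the potential is pure gauge on $J^-(\ol N)$. Its scattering morphism therefore sends $W(k)\otimes\II$ to $\II\otimes W(\pm k)$ for all $k\in\Sc(N)$, with a fixed sign~\cite{Fewster}.

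The scattering morphism of each potential $\lambda a$ has the form $S(\lambda)^*(\,\cdot\,)S(\lambda)$, for unitaries $S(\lambda)$ that obey I2 up to a phase~\cite{Ruijsenaars}. For completeness we recall the reason, which also covers $m=0$. Let $P+\mathsf V$ be the perturbed operator and $E_{\mathsf V}^-$ its advanced Green operator. The classical scattering map is $u\mapsto u-E(\mathsf V-\mathsf VE_{\mathsf V}^-\mathsf V)u$. The operator in parentheses has a compactly supported kernel, whose wavefront set contains no pair of covectors in the same closed half of the light cone~\cite{DH}. The antilinear part of the scattering map thus has a rapidly decreasing kernel on the mass shell, and Shale's Hilbert--Schmidt criterion~\cite{Shale} applies. Property I2 follows from classical causal factorization and irreducibility.

By~\eqref{eq:duality}, I1 holds for the doubled von Neumann algebras, with $K_0=\supp a$. Put $S=S(1)$. Then $S^*(\Rc(N)\otimes\II)S=\II\otimes\Rc(N)$.

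Take a partition of unity $\lambda_1,\dots,\lambda_l$ near $\supp a$, whose supports have diameter $O(\delta')$ and are centred on a $\delta'$-separated subset of $\{T=-2\}$. Up to a phase,
\[
S=S_l\cdots S_1,\qquad S_i=S(\lambda_1+\dots+\lambda_i)\,S(\lambda_1+\dots+\lambda_{i-1})^* .
\]
The slab is thin, so the argument for~\eqref{eq:relative} expresses $S_i$ through potentials supported in a double cone $O_i\subset K_1$ of diameter $O(\delta')$. The surface $\{T=-2\}$ is spacelike. Hence causally connected cones are at distance $O(\delta')$, and each cone is causally connected to fewer than $\nu$ others, with $\nu$ independent of $\delta'$. Colour the cones with $\nu$ colours so that cones of the same colour are causally disjoint, and number the $\lambda_i$ in order of colour. Then $S$ is a product of $\nu$ layers of commuting local unitaries.

By Kaplansky's theorem, each $S_i$ is a strong limit of unitaries in the doubled Weyl $C^*$-algebra of $O_i$. Let $S^{(n)}$ be the products of these approximants and put $U_n=SS^{(n)*}$, so that $U_n\to\II$ strongly. Conjugation by $U_n$ preserves the doubled Weyl $C^*$-algebra. It consists of $2\nu$ layers, each of which adds to the localization of an operator only those cones that are causally connected to it. So, for small enough $\delta'$, the following holds whenever $\supp f\cap J^+(K')=\emptyset$:
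\begin{itemize}
\item[($*$)] $U_n(W(Ef)\otimes\II)U_n^*$ is generated by Weyl operators with test functions supported in $\supp f$, or in cones $O_i$ all of whose points are within $\delta$ of $J^+(\supp f)$.
\end{itemize}

\emph{Step 4: the approximating instruments.} Put $\Gc_n(B)=\eta_\Omega(U_n^*(B\otimes\II)U_n)$. These are normal channels on $B(\Fc)$ that tend weakly to the identity. The instruments $\Gc_n\circ\If_r\circ\beta_\tau$ are therefore continuous and converge to $\If\circ\beta_\tau$.

By Steps 1 and 3, $S^*(W(u)A_r(u)\otimes\II)S$ is the tensor product of a Weyl operator and a bounded operator. Conjugating by $S^{(n)}$ and applying $\eta_\Omega$ gives an element of the Weyl $C^*$-algebra. So these instruments take values in $\Ak$.

They satisfy~\eqref{eq:dilation} on $\Hc\otimes\Fc$, with projections $\Pi_r\otimes\II$ and
\begin{gather*}
V'\psi=(V\otimes\II)U_n(\psi\otimes\Omega),\\
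\pi'^-(A)=(\pi^-\otimes\mathrm{id})\bigl(U_n(A\otimes\II)U_n^*\bigr),\qquad \pi'^+(A)=\pi^+(\beta_\tau A)\otimes\II .
\end{gather*}
Relation R1 holds at $K'$, because $U_n$ and $\beta_\tau$ act trivially on $\Ac(K'^\perp)$.

To check R2 at $K'$, let $f,h$ be as in that relation. Choose a function $\theta'$ equal to $1$ near $J^-(K_1\cup\supp f)$ and in the far past, and to $0$ near $J^+(\supp\zeta\cup\supp h)$. Then $\beta_\tau W(Eh)=W(Eh')$ with $h'=P(\theta'E_\tau^-h)$, cf.~\cite[Appx.~D]{FV}. The support of $h'$ lies in $J_\tau^-(\supp h)$ and avoids both $J^-(K_1\cup\supp f)$ and $J^+(\supp\zeta)$. In particular it lies in the out region of $K$, it is causally disjoint from $\supp f$, and
\[
J^-(\supp h')\subset J^-_\tau(\supp h).
\]
If a cone listed in ($*$) met $J^-(\supp h')$, then~\eqref{eq:margin} would give a point of $J^+(\supp f)\cap J^-(\supp h)$, which is empty. So $\supp h'$ is causally disjoint from all the sets in ($*$), and these sets lie in the in region of $K$. Relation R2 for $\pi$ now shows that $\pi'^+(W(Eh))$ commutes with $\pi'^-(W(Ef))$.
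\end{proof}

\section{Conclusions}

We have determined which instruments on the linear scalar field can be realized, to arbitrary accuracy, near a given coupling zone. The criterion refers only to the field and to the causal order. Nonsignalling is its lowest-order part, and is already sufficient for reversible and for quasifree operations. In general one needs nonsignalling to survive the passage to a dilation. Once this holds, a local mechanism can always be supplied, with a coupling zone only arbitrarily little larger than the causal hull of the given one. Within the class covered by Theorem~\ref{thm:main}, nothing is lost by requiring the coupled theory to be additive, or by allowing the field to interact only with pointlike two-level detectors.

Several questions remain. The control theory accommodates every commuting-operator model, and such models are more general than tensor product models~\cite{MIP}. One should therefore expect a smaller class of operations if the coupled theories must have the split property, which is the setting of the undecidability theorem in~\cite{MSN}. We have not characterized that class. Nor have we decided which instruments can be realized exactly. It would also be desirable to extend Section~\ref{sec:mink} to Hadamard representations on curved spacetimes, and to prove sufficiency for interacting systems. The proof of necessity makes no essential use of the field equation.

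\appendix
\section{The coupled theory of a local interaction}\label{appx}

We prove Proposition~\ref{prop:coupled}, beginning with a single interaction $S$ with zone $K_0$.

\paragraph{Two consequences of causal factorization}
Let $D=|\lambda'-\lambda|$. Then
\begin{equation}\label{eq:relative}
S(\lambda')S(\lambda)^*\in\Uc(N)\qquad\text{for every region }N\supset D\cup\bigl(|\lambda|\cap J^+(D)\bigr).
\end{equation}
To see this, split $\lambda=\mu+\nu$ with $|\mu|\subset N$ and $|\nu|\cap J^+(D)=\emptyset$. By I2, the operator equals $S(\lambda'-\lambda+\mu)S(\mu)^*$, and I1 applies.

For $A\in\Uc(O)$, with $O$ a relatively compact region, write $A_\lambda=S(\lambda)^*AS(\lambda)$. Then
\begin{equation}\label{eq:indep}
A_\lambda=A_{\lambda'}\qquad\text{if }\ |\lambda|\cap J^+(\ol O)=\emptyset\ \text{ and }\ |\lambda'-\lambda|\cap J(\ol O)=\emptyset .
\end{equation}
Indeed, $J^+(D)$ then misses $J^-(\ol O)$, so~\eqref{eq:relative} applies with $N=\ol O^\perp$.

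\paragraph{Definition}
Call $(O,\lambda)$ \emph{admissible} for a region $N$ if
\[
O\Subset N,\qquad|\lambda|\cap J^+(\ol O)=\emptyset,\qquad|1-\lambda|\cap J^-(\ol O)\subset N .
\]
Let $\Cc(N)$ be generated by the $A_\lambda$ with $A\in\Uc(O)$ and $(O,\lambda)$ admissible for $N$. Isotony is clear. Taking $\lambda=0$ gives $\Cc(M)=\Uc(M)$.

\paragraph{Identifications}
Suppose that $N\cap K_0=\emptyset$ and $O\Subset N$. The compact sets $K_0\cap J^\pm(\ol O)$ are disjoint, by causal convexity. A function $\lambda$ is admissible exactly when it equals $0$ near $K_0\cap J^+(\ol O)$ and $1$ near $K_0\cap J^-(\ol O)$. By~\eqref{eq:indep}, $\chi_N(A)=A_\lambda$ does not depend on this choice.

Any finitely many regions $O\Subset N$ lie in a single one. So $\chi_N$ is a well-defined isomorphism of $\Uc(N)$ onto $\Cc(N)$, compatible with inclusions. For $M^-$ we may take $\lambda=0$, and for $M^+$ we may take $\lambda=1$. Hence $\Theta(A)=S(1)^*AS(1)$.

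\paragraph{Einstein causality}
Let $(O_i,\lambda_i)$ be admissible for causally disjoint regions $N_1,N_2$. The compact set $|1-\lambda_1|\cap J(\ol{O_1})$ lies in $N_1\cup J^+(\ol{O_1})$, and so misses $J^-(\ol{O_2})$. Choose $\zeta_1$ equal to $1$ near the former set and to $0$ near $J^-(\ol{O_2})$. Choose $\zeta_2$ symmetrically, and put
\[
\lambda=\bigl(1-\zeta_1(1-\lambda_1)\bigr)\bigl(1-\zeta_2(1-\lambda_2)\bigr).
\]
Then $\lambda=\lambda_i$ near $K_0\cap J(\ol{O_i})$ for $i=1,2$. By~\eqref{eq:indep}, the corresponding generators of $\Cc(N_1)$ and $\Cc(N_2)$ are conjugates of commuting elements by the same unitary $S(\lambda)$. Hence they commute.

\paragraph{Additivity}
Let the regions $N_\alpha\subset N$ cover a spacelike Cauchy surface $\Sigma$ of $N$. Let $(O,\lambda)$ be admissible for $N$, and let $A\in\Uc(O)$.

Choose a region $N'\Subset N$ that contains $\ol O$ and $|1-\lambda|\cap J^-(\ol O)$, and has $\Sigma\cap N'$ as a Cauchy surface. For example, take the Cauchy development in $N$ of a large relatively compact open subset $\Sigma_0\subset\Sigma$, and intersect it with a large region $\Subset N$ containing $\ol{\Sigma_0}$. Cover the closure of $\Sigma\cap N'$ by finitely many compact sets $\Sigma_\alpha\subset\Sigma\cap N_\alpha$.

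For regions $O_\alpha$ with $\Sigma_\alpha\subset O_\alpha\Subset N_\alpha$, consider the compact sets
\[
K^+=K_0\cap\bigcup_\alpha J^+(\ol{O_\alpha}),\qquad K^-=K_0\cap\Bigl(\bigl(J^-(\ol O)\setminus N'\bigr)\cup\bigcup_\alpha\bigl(J^-(\ol{O_\alpha})\setminus N_\alpha\bigr)\Bigr).
\]
As the $O_\alpha$ shrink to the $\Sigma_\alpha$, these decrease to a subset of $J^+(\Sigma)$ and to a set of points strictly to the past of $\Sigma$, respectively. Since $\Sigma$ is acausal, compactness shows that $K^+$ and $K^-$ are disjoint for small $O_\alpha$. Choose $\lambda'$ equal to $0$ near $K^+$ and to $1$ near $K^-$. Then each $(O_\alpha,\lambda')$ is admissible for $N_\alpha$.

Because $J^+(N')\setminus N'\subset J^+(\Sigma\cap N')$, we also have
\[
|\lambda'|\cap J^+(N')\subset N',\qquad|\lambda-\lambda'|\cap J(\ol O)\subset N' .
\]
Take $\zeta\in C_0^\infty(N')$ equal to $1$ near $|\lambda-\lambda'|\cap J(\ol O)$, and put $\lambda''=\lambda'+\zeta(\lambda-\lambda')$. By~\eqref{eq:indep}, $A_\lambda=A_{\lambda''}$. By~\eqref{eq:relative}, $U=S(\lambda'')S(\lambda')^*$ lies in $\Uc(N')$. Thus
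\[
A_\lambda=(U^*AU)_{\lambda'},\qquad U^*AU\in\Uc(N').
\]
By additivity of $\Uc$, the element $U^*AU$ is a polynomial in elements of the $\Uc(O_\alpha)$. Hence $A_\lambda$ is a polynomial in elements of the $\Cc(N_\alpha)$. So $\Cc$ is additive, and in particular has the time-slice property.

\paragraph{Several interactions}
Let $\Cc_1$ be the theory obtained from $S_1$. The zone $K_2$ lies in the out region of $K_1$, so $\hat S_2(\lambda)=S_1(1)^*S_2(\lambda)S_1(1)$ is a local interaction in the additive theory $\Cc_1$. Apply the construction to it. For regions that miss $K_1\cup K_2$, compose the two identifications. The result is the identity on the in region, and on the out region it is
\[
A\mapsto\hat S_2(1)^*S_1(1)^*AS_1(1)\hat S_2(1)=S_1(1)^*S_2(1)^*AS_2(1)S_1(1).
\]
Induction completes the proof.\hfill$\square$

{\small
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Araki} Araki, H.: A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. J. Math. Phys. \textbf{4}, 1343--1362 (1963)

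\bibitem{ANW} Arrighi, P., Nesme, V., Werner, R.: Unitarity plus causality implies localizability. J. Comput. Syst. Sci. \textbf{77}, 372--378 (2011)

\bibitem{BGP} B\"ar, C., Ginoux, N., Pf\"affle, F.: Wave Equations on Lorentzian Manifolds and Quantization. EMS, Z\"urich (2007)

\bibitem{BGNP} Beckman, D., Gottesman, D., Nielsen, M.A., Preskill, J.: Causal and localizable quantum operations. Phys. Rev. A \textbf{64}, 052309 (2001)

\bibitem{BS} Bernal, A.N., S\'anchez, M.: Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes. Commun. Math. Phys. \textbf{257}, 43--50 (2005)

\bibitem{BFR} Bostelmann, H., Fewster, C.J., Ruep, M.H.: Impossible measurements require impossible apparatus. Phys. Rev. D \textbf{103}, 025017 (2021)

\bibitem{BK} Braunstein, S.L., Kimble, H.J.: Teleportation of continuous quantum variables. Phys. Rev. Lett. \textbf{80}, 869--872 (1998)

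\bibitem{BF} Brunetti, R., Fredenhagen, K.: Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds. Commun. Math. Phys. \textbf{208}, 623--661 (2000)

\bibitem{BFV} Brunetti, R., Fredenhagen, K., Verch, R.: The generally covariant locality principle. Commun. Math. Phys. \textbf{237}, 31--68 (2003)

\bibitem{CH} Cushen, C.D., Hudson, R.L.: A quantum-mechanical central limit theorem. J. Appl. Probab. \textbf{8}, 454--469 (1971)

\bibitem{DH} Duistermaat, J.J., H\"ormander, L.: Fourier integral operators II. Acta Math. \textbf{128}, 183--269 (1972)

\bibitem{ESW} Eggeling, T., Schlingemann, D., Werner, R.F.: Semicausal operations are semilocalizable. Europhys. Lett. \textbf{57}, 782--788 (2002)

\bibitem{Fewster} Fewster, C.J.: Measurement and preparation protocols for quantum field theory on curved spacetimes. arXiv:2508.21426

\bibitem{FJR} Fewster, C.J., Jubb, I., Ruep, M.H.: Asymptotic measurement schemes for every observable of a quantum field theory. Ann. Henri Poincar\'e \textbf{24}, 1137--1184 (2023)

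\bibitem{FV} Fewster, C.J., Verch, R.: Quantum fields and local measurements. Commun. Math. Phys. \textbf{378}, 851--889 (2020). arXiv:1810.06512

\bibitem{Holevo} Holevo, A.S.: Probabilistic and Statistical Aspects of Quantum Theory. North-Holland, Amsterdam (1982)

\bibitem{Hormander} H\"ormander, L.: The Analysis of Linear Partial Differential Operators I, 2nd edn. Springer, Berlin (1990)

\bibitem{Humphreys} Humphreys, J.E.: Reflection Groups and Coxeter Groups. Cambridge University Press (1990)

\bibitem{MIP} Ji, Z., Natarajan, A., Vidick, T., Wright, J., Yuen, H.: MIP$^*$=RE. arXiv:2001.04383

\bibitem{Jubb} Jubb, I.: Causal state updates in real scalar quantum field theory. Phys. Rev. D \textbf{105}, 025003 (2022)

\bibitem{Landulfo} Landulfo, A.G.S.: Nonperturbative approach to relativistic quantum communication channels. Phys. Rev. D \textbf{93}, 104019 (2016)

\bibitem{LB} Lorenz, R., Barrett, J.: Causal and compositional structure of unitary transformations. Quantum \textbf{5}, 511 (2021)

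\bibitem{vdL} van der Lugt, T.: Causally faithful circuits for relativistic realisability, or: What can you do in a spacetime? Talk at Perimeter Institute, PIRSA:24090098 (2024)

\bibitem{MN} Mandrysch, J., Navascu\'es, M.: Quantum field measurements in the Fewster--Verch framework. arXiv:2411.13605

\bibitem{MSN} Mandrysch, J., Simmons, R., Navascu\'es, M.: Causality and realizability of local operations in quantum field theory. arXiv:2607.12976

\bibitem{NPA} Navascu\'es, M., Pironio, S., Ac\'in, A.: A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. New J. Phys. \textbf{10}, 073013 (2008)

\bibitem{Ruijsenaars} Ruijsenaars, S.N.M.: Charged particles in external fields II. The quantized Dirac and Klein--Gordon theories. Commun. Math. Phys. \textbf{52}, 267--294 (1977)

\bibitem{Shale} Shale, D.: Linear symmetries of free boson fields. Trans. Amer. Math. Soc. \textbf{103}, 149--167 (1962)

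\bibitem{SPCB} Simmons, R., Papageorgiou, M., Christodoulou, M., Brukner, \v C.: Factorisation conditions and causality for local measurements in QFT. arXiv:2511.21644

\bibitem{Sorkin} Sorkin, R.D.: Impossible measurements on quantum fields. In: Hu, B.L., Jacobson, T.A. (eds.) Directions in General Relativity, vol.~2, pp. 293--305. Cambridge University Press (1993)

\bibitem{Vaidman} Vaidman, L.: Teleportation of quantum states. Phys. Rev. A \textbf{49}, 1473--1476 (1994)

\end{thebibliography}
}
\end{document}
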